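\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defin*}{Definition}
\newtheorem*{cor*}{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}

\newcommand{\Sp}{\mathbb S^3}
\newcommand{\bH}{\mathbb H^3}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb C)}
\DeclareMathOperator{\intr}{int}
\let\subset\subseteq
\let\supset\supseteq

\begin{document}

\title[Hyperbolic limits of Cantor set complements]{A Characterisation of the Hyperbolic Limits of Cantor Set Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

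\begin{abstract}
Let $W$ be a closed orientable 3-manifold and let $M$ be any hyperbolic 3-manifold. We show that $M$ is a geometric limit of hyperbolic Cantor set complements in $W$ if and only if $M$ has infinite volume and each compact piece of $M$ has arbitrarily long Dehn fillings, along its rank two cusps, that embed in $W$. In particular, every hyperbolic 3-manifold without rank two cusps that embeds in $\Sp$ is such a limit. With one rank two cusp this can fail for every $W$, even in infinite volume.
\end{abstract}

\maketitle

\section*{Introduction}

Hyperbolic 3-manifolds of infinite type, meaning that the fundamental group is not finitely generated, are much less understood than those of finite type. Cremaschi \cite{Cr} proved a hyperbolization theorem for a class of them, and Souto--Stover \cite{SS} showed that the complement of a Cantor set in $\Sp$ can be hyperbolic. One way to measure how much geometry such complements can carry is to ask for their geometric limits.

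For knots this problem was studied by Purcell--Souto \cite{PS}. They proved that a one-ended hyperbolic manifold of finite type that embeds in $\Sp$ is a limit of knot complements, see also \cite{FPSt}, and that a manifold with two convex co-compact ends never is. Further obstructions are due to Kent--Souto \cite{KS}. For Cantor sets, Cremaschi--Vargas Pallete \cite{CVP} proved that a hyperbolic 3-manifold is a limit of Cantor set complements in $\Sp$ provided that it embeds in $\Sp$, has no rank two cusps, and is exhausted by $\pi_1$-injective compact sub-manifolds.\footnote{The exhaustion is missing from the statement displayed in the introduction of \cite{CVP}, but it is a hypothesis of the theorem proved there.}

In this paper we determine all the limits. We assume nothing about cusps or exhaustions, and we replace $\Sp$ by an arbitrary closed, connected, orientable 3-manifold $W$.

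\begin{defin*}
A \emph{piece} of a hyperbolic 3-manifold $M$ is a compact connected 3-dimensional sub-manifold $K$. Its \emph{cusp tori} are the components $T_1,\dots,T_k$ of $\partial K$ that bound, outside $K$, a neighbourhood $T_j\times[0,\infty)$ of a rank two cusp. We say that $M$ is \emph{$W$-fillable} if every piece $K$ has a sequence of Dehn fillings $K(s^n_1,\dots,s^n_k)$ along its cusp tori, all of which embed in $W$, such that for each $j$ the slopes $s^n_j$ leave every finite set as $n\to\infty$. For $k=0$ this just means that $K$ embeds in $W$.
\end{defin*}

\begin{customthm}{\ref{main}}
For a hyperbolic 3-manifold $M$ the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is a geometric limit of hyperbolic manifolds $W\setminus\mathcal C_n$, where each $\mathcal C_n\subset W$ is a Cantor set;
\item[(ii)] $M$ has infinite volume and is $W$-fillable;
\item[(iii)] $M$ is a geometric limit of convex co-compact manifolds of infinite volume whose compactifications embed in $W$.
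\end{itemize}
\end{customthm}

So, in contrast with the case of knots, being a limit depends only on the homeomorphism type of $M$. Without rank two cusps the statement becomes:

\begin{cor*}
An open hyperbolic 3-manifold without rank two cusps is a geometric limit of hyperbolic Cantor set complements in $W$ if and only if all its compact sub-manifolds embed in $W$.
\end{cor*}

One might hope that the hypothesis on cusps could also be dropped. It cannot, and so the Dehn fillings in (ii) are needed.

\begin{customthm}{\ref{examples}}
There are hyperbolic 3-manifolds $M_1$ and $M_2$ of finite type and infinite volume, each embedding in $\Sp$ and each with exactly one rank two cusp, such that $M_1$ is a geometric limit of hyperbolic Cantor set complements in every $W$, and $M_2$ in no $W$.
\end{customthm}

For $W=\Sp$ one Cantor set suffices. The following is an analogue of Zevenbergen's hyperbolic manifold whose framings are dense among all framed manifolds of infinite volume \cite{Ze}.

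\begin{customthm}{\ref{universal}}
There is a hyperbolic Cantor set complement $N=\Sp\setminus\mathcal C$ such that every $\Sp$-fillable hyperbolic 3-manifold of infinite volume is the geometric limit of $(N,p_n)$ for some points $p_n\in N$.
\end{customthm}

The exhaustion is replaced by Theorem \ref{covers}, which shows that every hyperbolic 3-manifold $M$ is approximated by finite type covers that embed back into $M$, with cusps going to cusps. Its proof adapts the combination of compressions and Grushko's Theorem in Scott's work on compact cores \cite{Sc1}. To pass from a convex co-compact manifold to a Cantor set complement we follow the strategy of \cite{CVP}, which is to cut up the complement repeatedly by attaching 1-handles and thickened surfaces. We prove this step in full, because we need it in every $W$. A quasi-conformal construction lets us do so without perturbing the metric on a given compact set.

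\section{Background}

\subsection{Notation and Conventions}
Manifolds are smooth and orientable, and corners are rounded without comment. Hyperbolic manifolds are complete and connected. A \emph{sub-manifold} has codimension zero and is closed as a subset. A closed surface is \emph{incompressible} if its components are $\pi_1$-injective and are not spheres. A manifold has \emph{finite type} if its components have finitely generated fundamental groups. We write $\Sigma_{g,1}$ for the compact surface of genus $g$ with one boundary circle, and $I=[0,1]$. Convex co-compact manifolds are understood to have infinite volume, and their groups may be trivial or cyclic.

Pointed hyperbolic manifolds $(N_n,p_n)$ \emph{converge geometrically} to $(M,p)$ if every piece $K\ni p$ of $M$ has, for large $n$, a $(1+\epsilon_n)$-bilipschitz embedding $f_n:(K,p)\to(N_n,p_n)$, where $\epsilon_n\to0$. Equivalently, $N_n=\bH/\Gamma_n$ and $M=\bH/\Gamma$ with $\Gamma_n\to\Gamma$ in the Chabauty topology. One can choose the $f_n$ so that their lifts $\widetilde K\to\bH$ converge smoothly on compact sets to the lift of the inclusion, see \cite[Chapter E]{BP}. The topology is separable and metrisable. In particular, a limit of limits of a class of manifolds is again a limit of that class.

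\subsection{Theorems on Kleinian groups}
By the Tameness Theorem \cite{Ag,CG}, a hyperbolic 3-manifold $M$ of finite type is the interior of a compact manifold $\overline M$. If $\pi_1(M)$ is not abelian, the tori of $\partial\overline M$ correspond to the rank two cusps, and $M$ has infinite volume exactly when $\partial\overline M$ has some other component. We use two approximation theorems.

\begin{thm}[Dehn filling, {\cite[\S1]{FPS}}]\label{filling}
Let $M$ be a hyperbolic 3-manifold of finite type with non-abelian fundamental group. Let $\overline M(s^n)$ be Dehn fillings along the tori of $\partial\overline M$ such that on each torus the slopes leave every finite set. For large $n$ the interiors of the $\overline M(s^n)$ have hyperbolic metrics, and these can be chosen to converge geometrically to $M$.
\end{thm}

Indeed, given $J>1$ and a small $\epsilon>0$, the filling theorem for tame manifolds of Futer--Purcell--Schleimer provides a $J$-bilipschitz embedding of the $\epsilon$-thick part of $M$ into every sufficiently long filling.

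\begin{thm}[Strong density, \cite{NS,Oh,BS}]\label{density}
An open hyperbolic 3-manifold $M$ of finite type, with non-abelian fundamental group and no rank two cusps, is a geometric limit of convex co-compact manifolds $N_n$ with $\overline N_n\cong\overline M$.
\end{thm}

The usual statement, as in \cite[\S2]{PS}, is that the convergence is both algebraic and geometric. The maps $f_n$ then eventually send a compact core of $M$ to a compact core of $N_n$, so $\overline N_n\cong\overline M$ by the uniqueness of cores \cite{MMS}.

\subsection{Some 3-manifold topology}
We refer to \cite{He} for standard facts. A \emph{cusp neighbourhood} in a hyperbolic 3-manifold is a sub-manifold $T^2\times[0,\infty)$ that is a neighbourhood of a rank two cusp. Every incompressible torus bounds exactly one cusp neighbourhood.

\begin{defin}
A \emph{block} in a hyperbolic 3-manifold $M$ is a sub-manifold $B$, possibly disconnected or non-compact, such that $\partial B$ is compact and incompressible and $B$ contains the cusp neighbourhood bounded by each torus of $\partial B$. The \emph{gaps} of $B$ are the components of $\overline{M\setminus B}$.
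\end{defin}

A block has finitely many components and gaps, and they are all irreducible and $\pi_1$-injective. Our first lemma enlarges blocks.

\begin{lem}\label{engulf}
Let $B\neq M$ be a block, possibly empty. Let $Q$ be a compact 3-manifold each of whose components is irreducible with non-empty incompressible boundary. Form $B^*=B\cup Q$ by identifying $\partial B$ with a union of components of $\partial Q$. Suppose that $p:B^*\to M$ is the inclusion on $B$ and is $\pi_1$-injective on each component. Then there is a block $B'$, with $B\subset\intr B'$ and $\overline{B'\setminus B}$ of finite type, such that $p$ is homotopic rel $B$ to a map into $B'$ meeting every component of $B'$.
\end{lem}

\begin{proof}
Consider pairs $(P,q)$, where $P\subset M$ is a sub-manifold with $B\subset\intr P$ and $\overline{P\setminus B}$ compact, and $q:B^*\to\intr P$ is homotopic in $M$ to $p$ rel $B$. Such pairs exist since $Q$ is compact. Choose one that minimises, in lexicographic order,
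\[
\Big(\sum_{S\in\pi_0(\partial P)}\operatorname{genus}(S)^2,\ |\pi_0(\partial P)|\Big).
\]
Then $q$ meets every component of $P$. Also $P$ is irreducible: a sphere in $\intr P$ bounds a ball in $M$, and if this ball were not in $P$, adding it would remove boundary components. No component of $P$ is a ball, since the components of $B^*$ have non-trivial fundamental groups. So $\partial P$ contains no spheres and the components of $P$ are aspherical.

Suppose that $\partial P$ is compressible in $M$. The Loop Theorem, applied to $\partial P\cup\partial B$, gives a compressing disk $D$ that meets this surface only in $\partial D$. As $\partial B$ is incompressible, $\partial D\subset\partial P$ and $D\cap B=\varnothing$. If $D$ lies outside $P$, adding a neighbourhood of $D$ lowers the complexity. So $D\subset P$.

Make $q$ transverse to $D$. Then $q^{-1}(D)$ is a compact surface in $Q\setminus B$. By the usual surgery on maps \cite[Lemma 6.5]{He}, which takes place in the interior of $Q$, we may assume that its components are $\pi_1$-injective in $Q$ and are not spheres. They map into $D$ and $q$ is $\pi_1$-injective, so they are disks. Since $Q$ is irreducible with incompressible boundary, each of them cuts off a ball disjoint from $B$. After precomposing $q$ with a deformation of $Q$ off these balls, we have $q^{-1}(D)=\varnothing$. Now cutting $P$ along $D$ lowers the complexity, a contradiction.

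Thus $\partial P$ is incompressible. Let $B'$ be the union of $P$ and the cusp neighbourhoods bounded by the tori of $\partial P$.
\end{proof}

The second lemma will drive an induction.

\begin{lem}\label{count}
Let $B\subset B^*$ be non-empty 3-manifolds with finitely many components. Let $F$ and $F^*$ be connected spaces obtained from $B$ and $B^*$ by attaching $c$ and $c^*$ intervals along their endpoints. Suppose that the inclusion extends to a $\pi_1$-surjective map $F\to F^*$, and that every component of $B^*$ disjoint from $B$ has non-cyclic fundamental group. Then $c^*\leq c$. If $c^*=c$, the inclusion $B\subset B^*$ is bijective on components and $\pi_1$-surjective on each of them.
\end{lem}

\begin{proof}
Let $B$ and $B^*$ have $k$ and $l$ components. Then $\pi_1(F)$ is the free product of the groups of the components of $B$ and a free group $\mathbb F_r$, where $r=c+1-k$. The same holds for $F^*$, with $\mathbb F_s$ and $s=c^*+1-l$. Suppose that $m$ components of $B^*$ are disjoint from $B$, so that $l\leq k+m$. Killing the groups of the other components, we see that $\mathbb F_r$ maps onto a free product of $\mathbb F_s$ and $m$ non-cyclic groups. By Grushko's Theorem $r\geq s+2m$. Hence
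\[
c^*+1=l+s\leq k+r-m=c+1-m.
\]

If $c^*=c$, then $m=0$, $l=k$ and $s=r$. So the inclusion is bijective on components, and the induced surjection $\mathbb F_r\to\mathbb F_s$ is an isomorphism. Pass to the regular covers of $F$ and $F^*$ with this deck group. They are trees of copies of the components of $B$ and of $B^*$, and their fundamental groups are the free products of the groups of these copies. The lifted map is $\pi_1$-surjective and, being equivariant, is bijective on copies. Killing the groups of all copies but one proves the last claim.
\end{proof}

\section{Reduction to the Convex Co-Compact case}

An embedding $M'\hookrightarrow M$ of hyperbolic 3-manifolds is \emph{cusped} if it maps some neighbourhood of each rank two cusp of $M'$ isometrically onto a neighbourhood of a rank two cusp of $M$. It need not be $\pi_1$-injective. A composition of cusped embeddings is cusped. Our first goal is:

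\begin{thm}\label{covers}
Let $M=\bH/\Gamma$ be a hyperbolic 3-manifold. Every finitely generated subgroup of $\Gamma$ lies in a finitely generated subgroup $H\leq\Gamma$ such that $\bH/H$ has a cusped embedding in $M$.
\end{thm}

We prove a relative version. A \emph{frame with $c$ arcs} in $M$ is a connected space $F$, obtained from a non-empty block $B\subset M$ by attaching $c$ intervals along their endpoints, together with a map $F\to M$ extending the inclusion of $B$. The images of the arcs may cross $B$ and each other. A lift of $F$ to a cover of $M$ identifies $B$ with a block in that cover.

\begin{prop}\label{frames}
For every frame $F\to M$ with block $B$ there are a connected cover $\widehat M\to M$ and a lift $F\to\widehat M$ such that:
\begin{enumerate}
\item the gaps of $B$ in $\widehat M$ have finite type;
\item there is a cusped embedding $\widehat M\hookrightarrow M$ that is the identity on $B$.
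\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the number $c$ of arcs, for all $M$ at once. So assume the statement for frames with fewer than $c$ arcs. If $B$ has no gaps, take $\widehat M=M$.

\smallskip
\textbf{Step 1:} \emph{The case where $B$ has a single gap $X$.}

Let $p:M'\to M$ be the cover corresponding to the image of $\pi_1(F)$, and lift $F$ to a $\pi_1$-surjective map $F\to M'$. In each gap $X'$ of $B$ in $M'$ choose a compact connected sub-manifold containing $\partial X'$ and the parts of the arcs that lie in $X'$. The union of $B$ and these sub-manifolds carries $\pi_1(M')$. By the normal form theorem for the splitting of $\pi_1(M')$ along $\partial B$, the sub-manifold chosen in $X'$ carries $\pi_1(X')$. So $X'$ has finite type.

The gap $X'$ lifts to a sub-manifold with compact boundary of the tame manifold $\bH/\pi_1(X')$. Hence it has finitely many ends, and they are products. Removing open product neighbourhoods of the ends of all gaps gives a deformation retract $M''\subset M'$, with $\overline{M''\setminus B}$ compact, such that $\intr M''$ is diffeomorphic to $M'$ rel $B$.

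Cut $\overline{M''\setminus B}$ along compressing disks until none is left, and absorb any resulting balls into adjacent parts. The disks miss $\partial B$. This shows that $M''$ is obtained by attaching some number $c^*$ of 1-handles to $B^*=B\cup Q$, where $Q$ and $p|_{B^*}$ are as in Lemma \ref{engulf}. Let $F^*$ be the union of $B^*$ and the cores of the handles. Then $M'$ deformation retracts to $F^*$, so we obtain a $\pi_1$-surjective map $F\to F^*$ that is the inclusion on $B$. The group of each component of $Q$ contains the group of a closed incompressible surface, so it is not cyclic. By Lemma \ref{count}, $c^*\leq c$.

\emph{Suppose that $c^*<c$.} Apply Lemma \ref{engulf} to obtain a block $B'\subset M$ and a map $q:B^*\to B'$. Extend the homotopy from $p$ to $q$ over $F^*$. The block $B'$, together with the resulting images of the $c^*$ cores, is a frame $F'$ in $M$; it is connected because $q$ meets every component of $B'$. By induction there is a cover $\widehat M$ satisfying (1) and (2) for $F'$. The map $F\to M$ is homotopic rel $B$ to the composition
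\[
F\longrightarrow F^*\longrightarrow F'\longrightarrow M,
\]
so it has a lift to $\widehat M$ that agrees on $B$ with the lift of $F'$. Property (2) for $F$ follows. So does (1), because the gaps of $B$ in $\widehat M$ are unions of gaps of $B'$ and components of $\overline{B'\setminus B}$.

\emph{Suppose that $c^*=c$.} We show that $\widehat M=M'$ works. By Lemma \ref{count} and van Kampen's Theorem, each component of $Q$ meets $B$ in exactly one surface $S$, and has fundamental group $\pi_1(S)$. It is therefore a product $S\times I$ \cite[Theorem 10.2]{He}. So $M''$ is obtained from $B$ by adding a collar and then 1-handles. Since $X$ is connected, we can attach 1-handles with the same feet inside $M$, along disjoint arcs in $X$. In both manifolds the handles are compatible with the orientation of $B$. This embeds $M''$, and hence $M'$, in $M$ by a map that is the identity on $B$.

To see that this embedding is cusped, it suffices to show that every rank two cusp of $M'$ has a neighbourhood in $B$. Any other cusp would be cut off by an incompressible torus of $\partial M''$. A component of $\partial M''$ that meets a 1-handle is compressible, so this torus would be parallel, through $Q$, to a torus of $\partial B$. The latter would bound a cusp neighbourhood not contained in $B$, contrary to the definition of a block.

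\smallskip
\textbf{Step 2:} \emph{The case where $B$ has gaps $X_1,\dots,X_m$.}

We treat one gap at a time, absorbing all the others into the block. Put $M_0=M$. Suppose that $F$ has been lifted to a cover $M_{i-1}$ in which the gaps of $B$ are copies of $X_i,\dots,X_m$ together with gaps of finite type. Then $B^+=\overline{M_{i-1}\setminus X_i}$ is a block with a single gap, and each of its components contains a component of $B$. So $B^+$ and the same $c$ arcs form a frame in $M_{i-1}$.

Step 1 gives a cover $M_i\to M_{i-1}$ to which this frame lifts, and a cusped embedding $M_i\hookrightarrow M_{i-1}$ that is the identity on $B^+$. In $M_i$ the gap $X_i$ has been replaced by gaps of finite type, and the other gaps of $B$ are unchanged. Take $\widehat M=M_m$ and compose the embeddings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{covers}]
We may assume that $M$ is open. Let $G\leq\Gamma$ be finitely generated. If $\bH/G$ is an open handlebody, possibly of genus zero, it has no rank two cusps and embeds in a ball, so take $H=G$.

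Otherwise $\bH/G$ has a compact core obtained by attaching 1-handles to a non-empty manifold $Q$ as in Lemma \ref{engulf}. Apply that lemma with $B=\varnothing$ and extend the homotopy over the cores of the handles. We get a frame $F'$ whose block has finite type, such that the image of $\pi_1(F')$ contains a conjugate of $G$. The cover $\widehat M$ given by Proposition \ref{frames} then has finite type, and a conjugate of $\pi_1(\widehat M)$ is the required $H$.
\end{proof}

\begin{prop}\label{approx}
A $W$-fillable hyperbolic 3-manifold $M=\bH/\Gamma$ of infinite volume is a geometric limit of convex co-compact manifolds whose compactifications embed in $W$.
\end{prop}

\begin{proof}
Suppose first that $\Gamma$ is abelian. If it is trivial or loxodromic, $M$ is convex co-compact and $\overline M$ is a ball or a solid torus. If $\Gamma$ is the group of translations by $\Z+\tau\Z$, we use J\o rgensen's classical example. Put $u_n=2\pi i/(n+\tau)$. The maps
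\[
z\longmapsto e^{u_nw}z+\frac{e^{u_nw}-1}{u_n},\qquad w\in\Z+\tau\Z,
\]
form cyclic loxodromic groups that converge to $\Gamma$. A cyclic parabolic group is in turn a limit of rank two groups.

Now let $\Gamma$ be non-abelian and enumerate its elements. By Theorem \ref{covers} the first $n$ of them lie in a finitely generated $H_n\leq\Gamma$ such that $M_n=\bH/H_n$ has a cusped embedding in $M$. Since $H_n\to\Gamma$, it suffices to approximate $M_n$ for large $n$. Then $H_n$ is not abelian, and $M_n$ has infinite volume because it covers $M$.

Remove product neighbourhoods of the ends of $M_n$ to get a copy $K$ of $\overline M_n$ whose boundary tori lie deep in the cusps. The image of $K$ under the cusped embedding is a piece of $M$, and all its boundary tori are cusp tori. So $\overline M_n$ has a sequence of fillings as in Theorem \ref{filling} that embed in $W$, and their interiors have hyperbolic metrics converging to $M_n$. (If there are no tori, use $M_n$ itself.) The boundary of each filling is non-empty and all its components have genus at least two. Theorem \ref{density} approximates each filling by convex co-compact manifolds with the same compactification.
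\end{proof}

\subsection{The obstruction}

\begin{prop}\label{necessary}
If $M=\bH/\Gamma$ is a geometric limit of hyperbolic Cantor set complements $N_n=W\setminus\mathcal C_n$, then $M$ is $W$-fillable and has infinite volume.
\end{prop}

\begin{proof}
A Cantor set does not disconnect any connected open subset of $W$, so the space of ends of $N_n$ is $\mathcal C_n$. In particular $N_n$ has no isolated ends, and hence no rank two cusps.

Let $K$ be a piece of $M$. Adding product regions, we may assume that each cusp torus $T$ is horospherical, and so deep that a basis $a,b$ of $\pi_1(T)$ moves the points of the horosphere $\widetilde T$ by less than half the Margulis constant. Let $f_n:K\to N_n$ be the approximating embeddings and let $\rho_n:\pi_1(T)\to\PSL$ be the induced homomorphisms. They converge to the inclusion. For large $n$ the commuting elements $\rho_n(a)$ and $\rho_n(b)$ are non-trivial, and $f_n(T)$ lies in the associated component of the thin part of $N_n$.

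If $\rho_n(a)$ were parabolic, then $\rho_n(a)$ and $\rho_n(b)$, being close to $a$ and $b$, would generate a rank two parabolic group. So this component is a Margulis tube. Both fixed points of $\rho_n(a)$ tend to the fixed point of $a$. Hence, on a compact fundamental domain of $\widetilde T$, the direction towards the axis of $\rho_n(a)$ converges to the direction towards the centre of $\widetilde T$. So for large $n$ the torus $f_n(T)$ misses the core of the tube and is transverse to its radial foliation, with $f_n(K)$ on the outer side. An embedded torus transverse to this foliation is a radial graph. Therefore $f_n(T)$ bounds a solid torus outside $f_n(K)$.

Adding these solid tori to $f_n(K)$ gives a Dehn filling of $K$ embedded in $N_n\subset W$. The filling slope on $T$ lies in $\ker\rho_n$. A fixed non-trivial element of $\pi_1(T)$ lies in $\ker\rho_n$ for only finitely many $n$, so the slopes leave every finite set. Thus $M$ is $W$-fillable.

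If $M$ had finite volume, we could choose $K$ so that every boundary component is a cusp torus. The filling would be a closed 3-manifold inside the connected open manifold $N_n$, which is impossible.
\end{proof}

\subsection{General proof assuming the convex co-compact case}
The next statement is proved in Sections 3 and 4.

\begin{customthm}{\ref{cocompact}}
A convex co-compact manifold $M$ such that $\overline M$ embeds in $W$ is a geometric limit of hyperbolic Cantor set complements in $W$.
\end{customthm}

Granting it, we obtain the main result.

\begin{thm}\label{main}
Let $W$ be a closed, connected, orientable 3-manifold. For a hyperbolic 3-manifold $M$ the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is a geometric limit of hyperbolic Cantor set complements in $W$;
\item[(ii)] $M$ has infinite volume and is $W$-fillable;
\item[(iii)] $M$ is a geometric limit of convex co-compact manifolds whose compactifications embed in $W$.
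\end{itemize}
\end{thm}

\begin{proof}
Proposition \ref{necessary} gives (i)$\Rightarrow$(ii), and Proposition \ref{approx} gives (ii)$\Rightarrow$(iii). Theorem \ref{cocompact} and a diagonal argument give (iii)$\Rightarrow$(i).
\end{proof}

\begin{rem}\label{finitetype}
If $M$ has finite type and non-abelian fundamental group, it is enough to test $W$-fillability on the single piece $\overline M$. Indeed, every piece $K$ lies in a copy of $\overline M$ whose boundary contains the cusp tori of $K$.
\end{rem}

\section{Gluing argument}

In this section we enlarge a convex co-compact sub-manifold of $W$ until its complement has small components, while keeping the metric on a given compact set.

Let $Y$ be a compact 3-manifold with no closed component. A \emph{Kleinian structure} on $Y$ is an atlas modelled on the closed ball $\bH\cup\widehat\C$, with transition maps in $\PSL$. By compactness, the induced hyperbolic metric on $\intr Y$ is complete. The developing map then identifies each component of $Y$ with
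\[
Y_\Gamma=(\bH\cup\Omega(\Gamma))/\Gamma
\]
for a convex co-compact group $\Gamma$ with domain of discontinuity $\Omega(\Gamma)$. Conversely, each such $Y_\Gamma$ has a Kleinian structure. We say that structures on $Y$ and on $Y'\supset Y$ \emph{agree on} $Z\subset\intr Y$ if their Riemannian metrics coincide there.

Both of our gluings are geometric forms of Klein--Maskit combination.

\begin{lem}\label{handles}
Let $Y$ have a Kleinian structure and let $Z\subset\intr Y$ be compact. If $Y'$ is orientable and is obtained from $Y$ by adding 0-handles and 1-handles, then $Y'$ has a Kleinian structure that agrees with the given one on $Z$.
\end{lem}

\begin{proof}
Give each 0-handle the structure of $\bH\cup\widehat\C$. Orient $Y'$ and, composing with reflections, make all charts orientation preserving. For each 1-handle remove small round open half-balls at its two feet, all mutually disjoint and disjoint from $Z$. Identify the two exposed disks by an element of $\PSL$ that takes the first half-ball to the exterior of the second. The result has a Kleinian structure, and it is diffeomorphic to $Y'$ by a map that is the identity near $Z$.
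\end{proof}

The second gluing attaches $\Sigma_{g,1}\times I$ along a curve, as in \cite[\S3]{CVP}. We begin by building the group to be attached. A set $\Delta$ is \emph{precisely invariant} under $\langle\gamma\rangle$ in $G$ if $\gamma\Delta=\Delta$ and $h\Delta\cap\Delta=\varnothing$ for all $h\in G\setminus\langle\gamma\rangle$.

\begin{lem}\label{model}
Let $\gamma(z)=\lambda z$ with $|\lambda|>1$. Let $\alpha$ be a smooth simple closed curve in the torus $\C^*/\langle\gamma\rangle$ whose preimage $\widetilde\alpha\subset\C^*$ is connected, and let $A$ be a closed annular neighbourhood of $\alpha$. Then there are a convex co-compact group $G\ni\gamma$ and an open set $\Delta\subset\Omega(G)$ such that:
\begin{enumerate}
\item $\Delta$ is precisely invariant under $\langle\gamma\rangle$ in $G$;
\item $\Delta/\langle\gamma\rangle$ is an annulus containing the complement of $A$;
\item $Y_G\cong\Sigma_{g,1}\times I$ for some $g\geq1$, with the core of $\Delta/\langle\gamma\rangle$ corresponding to $\partial\Sigma_{g,1}\times\{1/2\}$.
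\end{enumerate}
\end{lem}

\begin{proof}
Fix a simple closed geodesic, of length $\ell$, on a closed hyperbolic surface. By subgroup separability \cite{Sc2}, for every $n$ there is a finite cover in which it has a lift of length $\ell$ with an embedded collar of width more than $n$ on each side. Cut along this lift and keep one component. If that component has a second boundary circle, cap it with a hyperbolic one-holed torus. We get a compact surface $\Sigma_n$ whose boundary is a single geodesic of length $\ell$, with a collar of width more than $n$.

Let $G_n$ be its Fuchsian group. Normalise so that $\gamma_0(z)=e^\ell z$ represents the boundary and the quadrant $\{\operatorname{Re}z<0<\operatorname{Im}z\}$ covers the funnel. The translates of the $n$-neighbourhood of this quadrant in the hyperbolic plane are disjoint or equal. Adding its mirror image and the negative real axis, we obtain a sector
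\[
\Delta_n=\{z\in\C^*:\theta_n<|\arg z|\leq\pi\},\qquad\theta_n\to0,
\]
that lies in $\Omega(G_n)$ and is precisely invariant under $\langle\gamma_0\rangle$ in $G_n$. Moreover $Y_{G_n}\cong\Sigma_n\times I$, with the core of $\Delta_n/\langle\gamma_0\rangle$ corresponding to $\partial\Sigma_n\times\{1/2\}$.

After rescaling assume that $1\in\widetilde\alpha$. Choose an orientation preserving diffeomorphism $\C^*/\langle\gamma_0\rangle\to\C^*/\langle\gamma\rangle$ that preserves the homotopy class of the unit circle and takes the image of the positive real axis to $\alpha$. We may arrange that it lifts to a quasi-conformal map $f$ of $\widehat\C$ fixing $0,1,\infty$, with $f\gamma_0f^{-1}=\gamma$ and $f((0,\infty))=\widetilde\alpha$. For $t\in\C$ with $|t|<1/2$ put
\[
f_t(z)=f(z)\,|f(z)|^t .
\]
The map $f_t$ conjugates $\gamma_0$ to multiplication by $\lambda|\lambda|^t$. The Beltrami coefficient of $z|z|^t$ is $\frac{t}{2+t}\frac z{\bar z}$. So the Beltrami coefficient $\mu_t$ of $f_t$ is $\gamma_0$-invariant, depends holomorphically on $t$, and has norm bounded away from $1$.

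Let $\mu_{n,t}$ be the $G_n$-invariant Beltrami coefficient that equals $\mu_t$ on $\Delta_n$ and vanishes off $G_n\Delta_n$. Let $f_{n,t}$ be the quasi-conformal map with this coefficient that fixes $0,1,\infty$. It conjugates $\gamma_0$ to multiplication by $\lambda_n(t)=f_{n,t}(e^\ell)$, which is holomorphic in $t$ by \cite{AB}. Whenever $t_n\to t$ we have $\mu_{n,t_n}\to\mu_t$ almost everywhere, with norms bounded away from $1$, and so $f_{n,t_n}\to f_t$ uniformly on $\widehat\C$. In particular $\lambda_n(t)$ converges locally uniformly to the non-constant function $\lambda|\lambda|^t$. By Hurwitz's Theorem there are $t_n\to0$ with $\lambda_n(t_n)=\lambda$ for large $n$.

The maps $h_n=f_{n,t_n}$ thus conjugate $\gamma_0$ exactly to $\gamma$, and they converge uniformly to $f$. As $\theta_n\to0$, the set $h_n(\C^*\setminus\Delta_n)$ projects into $A$ for large $n$. For such an $n$ put $G=h_nG_nh_n^{-1}$ and $\Delta=h_n(\Delta_n)$. Then (1) and (2) hold. By Marden's Isomorphism Theorem \cite[Theorem 8.1]{Ma}, the map $\partial Y_{G_n}\to\partial Y_G$ induced by $h_n$ extends to a homeomorphism $Y_{G_n}\to Y_G$. So $G$ is convex co-compact and (3) holds.
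\end{proof}

For a simple closed curve $\alpha\subset\partial Y$, let $Y\cup_\alpha(\Sigma_{g,1}\times I)$ be obtained by gluing $\partial\Sigma_{g,1}\times I$ to an annular neighbourhood of $\alpha$. The choice of gluing map does not matter, since every mapping class of the annulus extends over $\Sigma_{g,1}\times I$.

\begin{prop}\label{surfaces}
Let $Y=Y_\Gamma$ be compact, let $Z\subset\intr Y$ be compact, and let $\alpha\subset\partial Y$ be a simple closed curve that is non-trivial in $\pi_1(Y)$. Then for some $g\geq1$ the manifold $Y\cup_\alpha(\Sigma_{g,1}\times I)$ has a Kleinian structure that agrees with the given one on $Z$.
\end{prop}

\begin{proof}
Let $U$ be a regular neighbourhood of $\alpha$ in $Y$ that misses $Z$. A component of its preimage in $\bH\cup\Omega(\Gamma)$ has as stabiliser a loxodromic group $\langle\gamma\rangle$, and we may assume that $\gamma(z)=\lambda z$ with $|\lambda|>1$. So we can also regard $U$ as a subset of the solid torus
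\[
V=(\bH\cup\C^*)/\langle\gamma\rangle .
\]
Since $\alpha$ generates $\pi_1(V)$, the complement $U'=\overline{V\setminus U}$ is a product region between the annuli $E=U\cap U'$ and $E'=U'\cap\partial V$.

Let $A\subset\partial V\setminus E'$ be a closed annular neighbourhood of $\alpha$. For $x\in\bH$ let $v_A(x)$ be the visual probability measure, seen from $x$, of the preimage of $A$. This function is $\gamma$-invariant. Extended by zero on $E'$, it defines a continuous function on the compact set $U'$. As $A$ shrinks to $\alpha$ these functions decrease to zero. By Dini's Theorem we can fix $A$ so that $v_A<1/2$ on $U'$. Let $G$ and $\Delta$ be given by Lemma \ref{model}.

Let $\widetilde U'$ be the preimage of $U'$. Its points at infinity lie in $\Delta$, and its other points see $\Delta$ with measure greater than $1/2$. No point sees two disjoint sets with measure greater than $1/2$, so $\widetilde U'$ is precisely invariant under $\langle\gamma\rangle$ in $G$. Thus $U'$ embeds in $Y_G$ as a collar of $E'$, and $E'$ is an essential sub-annulus of $\Delta/\langle\gamma\rangle$. By Lemma \ref{model}(3),
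\[
\big(\overline{Y_G\setminus U'},E\big)\cong\big(\Sigma_{g,1}\times I,\ \partial\Sigma_{g,1}\times I\big).
\]
Glue $\overline{Y\setminus U}$ to $\overline{Y_G\setminus U'}$ by the identity of $E$. Near $E$ these two manifolds are identified with the two sides of $E$ in $V$, so their Kleinian structures fit together. The result is diffeomorphic to $Y\cup_\alpha(\Sigma_{g,1}\times I)$ by a map that is the identity near $Z$.
\end{proof}

We now carry out these gluings inside $W$. Diameters are measured in a fixed Riemannian metric on $W$.

\begin{prop}\label{iterate}
Let $Y\subsetneq W$ be a connected sub-manifold with a Kleinian structure, let $Z\subset\intr Y$ be compact, and let $\delta>0$. There is a connected sub-manifold $Y'\subsetneq W$ with $Y\subset\intr Y'$ such that:
\begin{enumerate}
\item $Y'$ has a Kleinian structure that agrees with the given one on $Z$;
\item each component of $\overline{W\setminus Y'}$ has diameter less than $\delta$;
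\item each component of $\overline{W\setminus Y}$ contains at least two components of $\overline{W\setminus Y'}$.
\end{enumerate}
\end{prop}

\begin{proof}
Triangulate $R=\overline{W\setminus Y}$ with small mesh, so that $\partial R$ is a full subcomplex and each component has at least two tetrahedra. The associated handle decomposition builds $W$ from a collar neighbourhood of $Y$, with one $k$-handle for each $k$-simplex not in $\partial R$. Let $Y^1$ be the union of $Y$, the collar, and the handles of index $0$ and $1$. It is a connected regular neighbourhood of $Y\cup R^{(1)}$. By Lemma \ref{handles} it has a Kleinian structure agreeing with the given one on $Z$.

A triangle not in $\partial R$ has an edge not in $\partial R$. So the attaching circle of each 2-handle is non-zero in $H_1(Y^1,Y)$, and hence non-trivial in $\pi_1(Y^1)$. Apply Proposition \ref{surfaces} to these disjoint circles $\alpha_1,\dots,\alpha_m$ in turn. Each step amalgamates the fundamental group with a free group along an infinite cyclic subgroup, so the remaining circles stay non-trivial. We obtain genera $g_1,\dots,g_m$ and a Kleinian structure satisfying (1) on
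\[
Y'=Y^1\cup_{\alpha_1}(\Sigma_{g_1,1}\times I)\cup\dots\cup_{\alpha_m}(\Sigma_{g_m,1}\times I).
\]

To embed $Y'$ in $W$, add $g_j$ small tubes to the core disk of the $j$-th 2-handle, inside that handle, and thicken the resulting surface. It separates the 2-handle into two parts, one adjacent to each of the two neighbouring 3-handles. So each component of $\overline{W\setminus Y'}$ consists of exactly one 3-handle and parts of the four adjacent 2-handles. This gives (3), and also (2) if the mesh is small enough.
\end{proof}

\section{Proof for Convex Co-Compact}

We now iterate Proposition \ref{iterate}. Along the way we insert auxiliary manifolds, which are needed only for Theorem \ref{universal}.

\begin{prop}\label{cantor}
Let $Y\subsetneq W$ be a connected sub-manifold with a Kleinian structure and let $Z\subset\intr Y$ be compact. For $n\geq1$ let $Y_n^*\subsetneq\Sp$ be a connected sub-manifold with a Kleinian structure and let $Z_n^*\subset\intr Y_n^*$ be compact. Then there are a Cantor set $\mathcal C\subset W\setminus Y$ and a complete hyperbolic metric on $W\setminus\mathcal C$ that agrees with the given metrics on $Z$ and on an embedded copy of each $Z_n^*$.
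\end{prop}

\begin{proof}
Put $Y_0=Y$ and $Z_0=Z$. Given $Y_{n-1}$, with its Kleinian structure, and a compact set $Z_{n-1}\subset\intr Y_{n-1}$, embed $Y_n^*$ in a ball in $W\setminus Y_{n-1}$ and join it to $Y_{n-1}$ by a 1-handle in $W$. Apply Lemma \ref{handles} and then Proposition \ref{iterate}, with $\delta=1/n$, keeping the metric on $Z_{n-1}\cup Z_n^*$. Call the result $Y_n$. Let $Z_n$ be the closed $1$-neighbourhood of $Y_{n-1}\cup Z_n^*$ in the complete metric of $\intr Y_n$. It is compact, and
\[
Z_{n-1}\subset Y_{n-1}\subset\intr Z_n,\qquad Z_n\subset\intr Y_n .
\]
For $m\geq n$ the metrics of $Y_m$ and $Y_n$ agree on $Z_n$. So they define a hyperbolic metric on the connected open set $N=\bigcup_nZ_n=\bigcup_nY_n$, with the required restrictions.

\smallskip
\textbf{Claim 1:} The metric on $N$ is complete.

A path that leaves every compact set must, for all large $n$, cross $Z_n\setminus\intr Y_{n-1}$ from $Y_{n-1}$ to the frontier of $Z_n$. These regions are disjoint and each crossing has length at least $1$. So the path has infinite length.

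\smallskip
\textbf{Claim 2:} $\mathcal C=W\setminus N$ is a Cantor set.

It is the nested intersection of the non-empty compact sets $R_n=\overline{W\setminus Y_n}$. The components of $R_n$ have diameter less than $1/n$, so $\mathcal C$ is totally disconnected. Each component of $R_n$ contains at least two components of $R_{n+1}$, and hence at least two points of $\mathcal C$. So $\mathcal C$ has no isolated points.
\end{proof}

\begin{thm}\label{cocompact}
A convex co-compact manifold $M$ such that $\overline M$ embeds in $W$ is a geometric limit of hyperbolic Cantor set complements in $W$.
\end{thm}

\begin{proof}
Fix $p\in M$. Apply Proposition \ref{cantor} with $Y=\overline M$, with $Z$ the closed ball of radius $r$ about $p$, and with every $Y_n^*$ a 3-ball. The open balls of radius $r$ about $p$ in $M$ and in $W\setminus\mathcal C$ are then the same Riemannian manifold. Let $r\to\infty$.
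\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{thm}\label{universal}
There is a hyperbolic Cantor set complement $N=\Sp\setminus\mathcal C$ such that every $\Sp$-fillable hyperbolic 3-manifold of infinite volume is the geometric limit of $(N,p_n)$ for some points $p_n\in N$.
\end{thm}

\begin{proof}
Choose a countable dense subset of the pointed convex co-compact manifolds whose compactifications embed in $\Sp$. List it as $(\intr Y_n^*,q_n)$, with each member repeated infinitely often, and let $Z_n^*$ be the closed ball of radius $n$ about $q_n$. Apply Proposition \ref{cantor} with $W=\Sp$ and $Y$ a 3-ball. The closure of $\{(N,p):p\in N\}$ contains the chosen dense subset. By Proposition \ref{approx} it contains all the manifolds in the statement.
\end{proof}

\subsection{Examples with a rank two cusp}
The degree one map in the next proof is a variant of the one that Boileau--Wang \cite{BW} associate to surgery on a null-homotopic knot.

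\begin{thm}\label{examples}
There are hyperbolic 3-manifolds $M_1$ and $M_2$ of finite type and infinite volume, each embedding in $\Sp$ and each with exactly one rank two cusp, such that $M_1$ is a geometric limit of hyperbolic Cantor set complements in every $W$, and $M_2$ in no $W$.
\end{thm}

\begin{proof}
By Myers \cite{My}, a knot or proper arc in a compact connected 3-manifold without boundary spheres is homotopic, rel endpoints, to one whose exterior is irreducible, boundary irreducible, atoroidal and anannular. Let $E$ be the exterior of a knot in $\Sp$. Remove from $E$ a tubular neighbourhood of a null-homotopic knot, and apply Myers' theorem to a boundary parallel arc with ends on the new torus. The neighbourhoods of the knot and the new arc form a genus two handlebody $H\subset\intr E$, and $\pi_1(H)\to\pi_1(E)$ is trivial. Put $K=\overline{E\setminus H}$. By Thurston's Hyperbolization Theorem \cite{Ka}, $\intr K$ has a hyperbolic metric. It has infinite volume and one rank two cusp, which corresponds to $\partial E$.

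Let $M_1=\intr K$ when $E$ is the exterior of the unknot. Then $K(1/n)$ is a proper sub-manifold of $E(1/n)=\Sp$ for all $n$, so it embeds in every $W$. By Remark \ref{finitetype} and Theorem \ref{main}, $M_1$ is a limit in every $W$.

Let $M_2=\intr K$ when $E$ is the exterior of the figure-eight knot. Suppose that $K(s)$ embeds in $W$ and that $E(s)=K(s)\cup H$ is hyperbolic. Write $W=K(s)\cup R$, where $\partial R=\partial H$. The inclusion $H\to E(s)$ lifts to $\bH$. Since $\bH$ is contractible, the restriction of this lift to $\partial H$ extends over $R$. Projecting back, and using the identity on $K(s)$, we get a map $\varphi:W\to E(s)$. With compatible orientations, $\varphi_*[W]-[E(s)]$ is the image of the fundamental class of $R\cup_{\partial H}(-H)$ under a map that factors through $\bH$. So it vanishes, and $\varphi$ has degree one.

By Soma \cite{So}, $W$ has maps of non-zero degree to only finitely many closed hyperbolic 3-manifolds. On the other hand, any infinite set of slopes yields infinitely many distinct hyperbolic manifolds $E(s)$, because the lengths of the core geodesics tend to zero. Hence only finitely many fillings $K(s)$ embed in $W$. So $M_2$ is not $W$-fillable, and by Theorem \ref{main} it is not a limit.
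\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Ag} I.~Agol, \emph{Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.

\bibitem{AB} L.~Ahlfors and L.~Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960).

\bibitem{BP} R.~Benedetti and C.~Petronio, \emph{Lectures on Hyperbolic Geometry}, Springer, 1992.

\bibitem{BW} M.~Boileau and S.~Wang, \emph{Non-zero degree maps and surface bundles over $S^1$}, J. Differential Geom. 43 (1996).

\bibitem{BS} J.~Brock and J.~Souto, \emph{Algebraic limits of geometrically finite manifolds are tame}, Geom. Funct. Anal. 16 (2006).

\bibitem{CG} D.~Calegari and D.~Gabai, \emph{Shrinkwrapping and the taming of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 19 (2006).

\bibitem{Cr} T.~Cremaschi, \emph{Hyperbolization of infinite-type 3-manifolds}, arXiv:1904.11359.

\bibitem{CVP} T.~Cremaschi and F.~Vargas Pallete, \emph{Hyperbolic limits of Cantor set complements in the sphere}, arXiv:2006.03905.

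\bibitem{FPSt} U.~Fuchs, J.~Purcell and J.~Stewart, \emph{Constructing knots with specified geometric limits}, arXiv:2202.01377.

\bibitem{FPS} D.~Futer, J.~Purcell and S.~Schleimer, \emph{Effective drilling and filling of tame hyperbolic 3-manifolds}, Comment. Math. Helv. 97 (2022); arXiv:2104.09983.

\bibitem{He} J.~Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{Ka} M.~Kapovich, \emph{Hyperbolic Manifolds and Discrete Groups}, Birkh\"auser, 2001.

\bibitem{KS} A.~Kent and J.~Souto, \emph{Geometric limits of knot complements, II: Graphs determined by their complements}, arXiv:0904.2332.

\bibitem{Ma} A.~Marden, \emph{The geometry of finitely generated Kleinian groups}, Ann. of Math. 99 (1974).

\bibitem{MMS} D.~McCullough, A.~Miller and G.~A.~Swarup, \emph{Uniqueness of cores of non-compact 3-manifolds}, J. London Math. Soc. 32 (1985).

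\bibitem{My} R.~Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. 49 (1993).

\bibitem{NS} H.~Namazi and J.~Souto, \emph{Non-realizability and ending laminations: proof of the density conjecture}, Acta Math. 209 (2012).

\bibitem{Oh} K.~Ohshika, \emph{Realising end invariants by limits of minimally parabolic, geometrically finite groups}, Geom. Topol. 15 (2011).

\bibitem{PS} J.~Purcell and J.~Souto, \emph{Geometric limits of knot complements}, J. Topol. 3 (2010).

\bibitem{Sc1} P.~Scott, \emph{Compact submanifolds of 3-manifolds}, J. London Math. Soc. 7 (1973).

\bibitem{Sc2} P.~Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978).

\bibitem{So} T.~Soma, \emph{Non-zero degree maps to hyperbolic 3-manifolds}, J. Differential Geom. 49 (1998).

\bibitem{SS} J.~Souto and M.~Stover, \emph{A Cantor set with hyperbolic complement}, arXiv:1205.4668.

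\bibitem{Ze} M.~Zevenbergen, \emph{Connectivity in the space of framed hyperbolic 3-manifolds}, arXiv:2410.15537.

\end{thebibliography}
}

\end{document}
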